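\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\G}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A Two-Term Formula for the Projectively Equivariant Quantization Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a torsion-free connection on a manifold of dimension $n\geq2$.
Bouarroudj quantized the quadratic symbols by an explicit map built from $\G$,
and proved that a projective change of $\G$ leaves this map unchanged. We give
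a short proof. On powers of a density, the quantized operator is a combination
of two terms: the classical projective Hessian and its adjoint. This follows
from the Leibniz rule, and makes the invariance evident.
\end{abstract}

\section{Introduction}

This Letter concerns the quantization map of \cite{bou}. To a symmetric tensor
field $T^{ij}$ with values in $\delta$-densities, it assigns the operator
$$
Q^2_{\lambda,\mu}(T)=T^{ij}\n_i\n_j+\beta_1(\n_jT^{ij})\n_i
+\beta_2(\n_i\n_jT^{ij})+\beta_3R_{ij}T^{ij}
$$
from $\lambda$-densities to $\mu$-densities, where $\delta=\mu-\lambda$. The
main theorem of \cite{bou} gives, for all but two values of $\delta$, constants
$\beta_1,\beta_2,\beta_3$ that make this operator projectively invariant. It
extends the flat quantization of \cite{lo} to curved manifolds, in order two.

Two kinds of proof are known.

The first computes how each term varies with the connection, at arbitrary
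weights, and checks that the variations cancel. In \cite{bou} this produces
five expressions in the three constants, all of which must vanish.

The second works on an auxiliary bundle, with the Thomas connection and a lift
of the symbols (\cite{bor}, \cite{fox}), or with the normal Cartan connection
\cite{mr}. These methods treat all orders, which ours does not. They require
the construction of the auxiliary connection, and a further computation to
return to $\n$ and $R_{ij}$ (see \cite{rad}).

Our purpose is to replace both by one identity. Put
$L=T^{ij}\bigl(\n_i\n_j+\frac{1}{1-n}R_{ij}\bigr)$, acting on densities of
weight $-\frac1{n+1}$. The proof has two steps:

1. The operator $L$ is projectively invariant, and hence so is its adjoint
$L^*$.

2. For a nowhere vanishing density $u$ of that weight, and for exponents $a,c$
dictated by $\lambda,\delta$, the Leibniz rule gives
\begin{equation}\label{key}
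Q^2_{\lambda,\mu}(T)(u^a)=(a-c\beta_2)\,u^{a-1}L(u)+\beta_2\,u^{a-c}L^*(u^c).
\end{equation}

Thus the connection is varied only in step 1, where there is no free weight
and $T$ is not differentiated. The proof uses no transformation law for
$\n_jT^{ij}$ or $\n_i\n_jT^{ij}$, and no auxiliary bundle.

Step 1 is classical (see \cite{beg}), and we include its proof. The idea of
moving a second-order operator from one weight to another is due to Duval and
Ovsienko \cite{do}. Khudaverdian and Voronov explained it by means of adjoints:
a unique normalized self-adjoint pencil passes through a second-order operator
from $\lambda_0$-densities to $\mu_0$-densities, provided $\lambda_0\neq0$,
$\mu_0\neq1$ and $\lambda_0+\mu_0\neq1$ (see \cite{kv}). The closest work is
that of George \cite{geo}, who combined these pencils with the Thomas
construction to obtain an invariant operator with the same two excluded values
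of $\delta$. None of these results on pencils is used below. Our contribution
is the identity (\ref{key}), which we have not found in the literature, and
the proof it provides.

\section{Densities and Linear Differential Operators}

As in \cite{bou}, $M$ is an oriented manifold of dimension $n$, $\G$ is a
symmetric affine connection, and weights are complex numbers. Repeated indices
are summed. We write
$$
\G_i=\G^l_{il},\qquad \eps=-\frac1{n+1}.
$$

\subsection{Tensor Densities and their Powers}

Let $\cF_\lambda$ be the space of sections of
$(\Lambda^nT^*M)^{\otimes\lambda}$. The covariant derivative on $\cF_\lambda$
is $\n_i\phi=\p_i\phi-\lambda\G_i\phi$, and the Leibniz rule extends it to
tensors with values in densities.

In a chart, take a smooth complex function $f$ and put
\begin{equation}\label{u}
u=e^f(dx)^\eps,\qquad u^s=e^{sf}(dx)^{s\eps}\quad(s\in\mathbb C),\qquad
\theta_i=u^{-1}\n_iu .
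\end{equation}
Then $u^s$ has weight $s\eps$, and
\begin{equation}\label{power}
\n_iu^s=s\,\theta_i\,u^s,\qquad
\n_i\n_ju^s=\bigl(s\,u^{-1}\n_i\n_ju+s(s-1)\,\theta_i\theta_j\bigr)u^s .
\end{equation}

\subsection{Linear Differential Operators and their Adjoints}\label{ops}

Let $\cD^k_{\lambda,\mu}$ be the space of linear differential operators
$\cF_\lambda\to\cF_\mu$ of order at most $k$.

If $\lambda=a\eps$ with $a\neq0$, such an operator is determined in a chart by
its values on the densities $u^a$. Indeed, these include all the exponentials
$e^{\xi_ix^i}(dx)^\lambda$, from which one reads off its coefficients.

The adjoint $A^*\in\cD^k_{1-\mu,1-\lambda}$ of $A\in\cD^k_{\lambda,\mu}$ is
characterized by
$$
\int_M A(\phi)\,\psi=\int_M\phi\,A^*(\psi)
$$
for compactly supported $\phi,\psi$. This definition involves no connection.
One may nevertheless compute $A^*$ by integrating by parts with $\n$, because
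$\n_iV^i=\p_iV^i$ for a vector field $V$ with values in $1$-densities.

\section{Space of Symbols}

Let $\Pol_{\delta,k}(T^*M)$ be the space of symmetric contravariant tensor
fields of degree $k$ with values in $\delta$-densities. For
$\delta=\mu-\lambda$, the principal symbol identifies it with
$\cD^k_{\lambda,\mu}/\cD^{k-1}_{\lambda,\mu}$.

We measure weights in units of $\eps$, by setting
\begin{equation}\label{ac}
a=-(n+1)\lambda,\qquad c=(n+1)\delta-(n+2).
\end{equation}
Thus $u^a$ has weight $\lambda$, and $u^c$ has weight $1-\eps-\delta$. The
resonant values $\delta=\frac{n+2}{n+1},\frac{n+3}{n+1}$ become $c=0,1$.

\section{Projectively Equivalent Connections and the Projective Hessian}

\subsection{Projectively Equivalent Connections}

The projective class of $\G$ consists of the connections
\begin{equation}\label{con}
\tilde\G^k_{ij}=\G^k_{ij}+\delta^k_i\om_j+\delta^k_j\om_i,
\end{equation}
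where $\om$ is a $1$-form. An expression is {\it projectively invariant} if it
is the same for all connections of the class. We take the Ricci tensor to be
\begin{equation}\label{ric}
R_{ij}=\p_i\G_j-\p_k\G^k_{ij}+\G^k_{il}\G^l_{jk}-\G^k_{ij}\G_k .
\end{equation}

\begin{rmk}{\rm
The sign of $R_{ij}$ is not specified in \cite{bou}. The choice (\ref{ric}) is
the one for which the constants stated there are correct. With the opposite
convention, in which round spheres have positive Ricci tensor, $\beta_3$ must
be replaced by $-\beta_3$.}
\end{rmk}

\subsection{The Projective Hessian}

Let $n\geq2$ and $T\in\Pol_{\delta,2}(T^*M)$. Consider the following operator
on $\cF_\eps$, together with its adjoint, which acts on
$\cF_{1-\eps-\delta}=\cF_{c\eps}$:
\begin{equation}\label{L}
L(v)=T^{ij}\n_i\n_jv+rv,\qquad L^*(\psi)=\n_i\n_j(T^{ij}\psi)+r\psi,
\qquad r=\frac{R_{ij}T^{ij}}{1-n}.
\end{equation}

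\begin{lem}\label{hess}
The operators $L$ and $L^*$ are projectively invariant.
\end{lem}

\noindent{\bf Proof of Lemma \ref{hess}.}
By (\ref{con}), $\tilde\G_i=\G_i+(n+1)\om_i$. For a density $v$ and a $1$-form
$\eta$, both of weight $\eps$, this gives $\tilde\n_jv=\n_jv+\om_jv$ and
$\tilde\n_i\eta_j=\n_i\eta_j-\om_j\eta_i$. Hence
$$
\tilde\n_i\tilde\n_jv=\n_i\n_jv+(\n_i\om_j-\om_i\om_j)\,v .
$$
At a given point, choose coordinates in which the $\G^k_{ij}$ vanish. There,
the four terms of (\ref{ric}) give
$$
\tilde R_{ij}-R_{ij}=(n+1)\p_i\om_j-(\p_i\om_j+\p_j\om_i)
+(n+3)\om_i\om_j-2(n+1)\om_i\om_j ,
$$
so that
\begin{equation}\label{r}
\tilde r=r-T^{ij}(\n_i\om_j-\om_i\om_j).
\end{equation}
Thus $\tilde L=L$. Equal operators have equal adjoints. \fin

\section{Main Theorems}

The two theorems and the corollary of this section are due to Bouarroudj
\cite{bou}. We begin with order one, where the method is already visible.

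\begin{thm}\label{one}
Let $\delta\neq1$ and $\alpha=\lambda/(1-\delta)$. The formula
$$
Q^1_{\lambda,\mu}(T)=T^i\n_i+\alpha\,(\n_iT^i)+T^0
$$
defines a projectively invariant isomorphism from
$\Pol_{\delta,1}(T^*M)\oplus\Pol_{\delta,0}(T^*M)$ onto $\cD^1_{\lambda,\mu}$.
\end{thm}

\noindent{\bf Proof of Theorem \ref{one}.}
The map is bijective because it preserves principal symbols. If $\lambda=0$,
it does not involve $\G$. Otherwise put $b=(1-\delta)/\eps$. Then $\alpha b=a$
and $u^bT^i$ has weight $1$, so (\ref{power}) gives
$$
Q^1_{\lambda,\mu}(T)(u^a)=\alpha\,u^{a-b}\,\p_i(u^bT^i)+T^0u^a .
$$
The right side does not involve $\G$, and these values determine the
operator. \fin

We now come to the main result.

\begin{thm}\label{two}
Let $n\geq2$ and $\delta\neq\frac{n+2}{n+1},\frac{n+3}{n+1}$. The map
$Q^2_{\lambda,\mu}:\Pol_{\delta,2}(T^*M)\to\cD^2_{\lambda,\mu}$,
\begin{equation}\label{main}
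Q^2_{\lambda,\mu}(T)=T^{ij}\n_i\n_j+\beta_1(\n_jT^{ij})\n_i
+\beta_2(\n_i\n_jT^{ij})+\beta_3R_{ij}T^{ij},
\end{equation}
is projectively invariant when
\begin{equation}\label{cons}
\begin{aligned}
\beta_1&=\frac{2+2\lambda(n+1)}{2+(1+n)(1-\delta)},\\[1mm]
\beta_2&=\frac{\lambda(n+1)(1+\lambda(n+1))}
{((1-\delta)(1+n)+1)((1-\delta)(1+n)+2)},\\[1mm]
\beta_3&=\frac{\lambda(\mu-1)(n+1)^2}{(1-n)((1-\delta)(1+n)+1)}.
\end{aligned}
\end{equation}
It is an isomorphism onto a complement of $\cD^1_{\lambda,\mu}$. If also
$\delta\neq1$, then $Q^2_{\lambda,\mu}\oplus Q^1_{\lambda,\mu}$ is an
isomorphism from the symbols of degree at most two onto $\cD^2_{\lambda,\mu}$.
\end{thm}

\begin{cor}\label{flat}
Suppose in addition that $\G$ is projectively flat. In every chart of the
associated projective structure,
\begin{equation}\label{flatQ}
Q^2_{\lambda,\mu}(T)=T^{ij}\p_i\p_j+\beta_1(\p_jT^{ij})\p_i
+\beta_2(\p_i\p_jT^{ij}).
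\end{equation}
In particular, this expression is equivariant under the local action of
$\SL_{n+1}$.
\end{cor}

\noindent{\bf Proof of Theorem \ref{two}.}
In the notation (\ref{ac}), the constants (\ref{cons}) are
$$
\beta_1=\frac{2(a-1)}{c-1},\qquad \beta_2=\frac{a(a-1)}{c(c-1)},\qquad
(1-n)\beta_3=a-\frac{a(a-1)}{c}.
$$
For $u$ as in (\ref{u}), put
$$
h=u^{-1}T^{ij}\n_i\n_ju,\qquad q=T^{ij}\theta_i\theta_j,\qquad
p=(\n_jT^{ij})\theta_i,\qquad w=\n_i\n_jT^{ij}.
$$
By (\ref{power}) and the Leibniz rule,
\begin{equation}\label{rows}
\begin{aligned}
u^{-1}L(u)&=h+r,\\
u^{-c}L^*(u^c)&=c\,h+c(c-1)\,q+2c\,p+w+r,\\
u^{-a}Q^2_{\lambda,\mu}(T)(u^a)
&=a\,h+a(a-1)\,q+a\beta_1\,p+\beta_2\,w+(1-n)\beta_3\,r .
\end{aligned}
\end{equation}
The third line is $a-c\beta_2$ times the first plus $\beta_2$ times the second,
since
$$
a(a-1)=c(c-1)\beta_2,\qquad a\beta_1=2c\beta_2,\qquad
(1-n)\beta_3=a-(c-1)\beta_2 .
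$$
This proves (\ref{key}), whose right side is projectively invariant by
Lemma~\ref{hess}. For $\lambda\neq0$, the values on the $u^a$ determine the
operator (Section~\ref{ops}), so $Q^2_{\lambda,\mu}(T)$ is invariant. Its
coefficients in a chart are polynomial in $\lambda$ when $\delta$ is fixed, so
the invariance holds at $\lambda=0$ as well.

The assertions on isomorphisms follow from Theorem \ref{one} and the fact that
$Q^2_{\lambda,\mu}(T)$ has principal symbol $T$. \fin

\noindent{\bf Proof of Corollary \ref{flat}.}
On such a chart, the projective class contains the connection whose Christoffel
symbols are zero. Evaluating (\ref{main}) with this connection gives
(\ref{flatQ}). The expression (\ref{flatQ}) is therefore unchanged by
projective changes of coordinates. \fin

The three lines (\ref{rows}) also show that the constants are forced, and
settle the resonant cases.

\begin{pro}\label{res}
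Let $n\geq2$, and let $\lambda,\mu,\beta_1,\beta_2,\beta_3$ be arbitrary. The
map (\ref{main}) is projectively invariant if and only if
\begin{equation}\label{sys}
(c-1)\beta_1=2(a-1),\qquad 2c\beta_2=a\beta_1,\qquad
(1-n)\beta_3=a-(c-1)\beta_2 .
\end{equation}
For nonresonant $\delta$, the only solution is (\ref{cons}). For resonant
$\delta$, the solutions are those of {\rm Table I}, with $t\in\mathbb C$
arbitrary.
\end{pro}

\noindent{\bf Proof of Proposition \ref{res}.}
Suppose that (\ref{main}) is invariant. Under (\ref{con}), the operator
$T^{ij}\n_i\n_j$ changes by $2(a-1)T^{ij}\om_j\n_i$ plus a term of order zero,
and $\n_jT^{ij}$ changes by $(1-c)T^{ij}\om_j$. The terms of order one thus
give the first equation. Next, by (\ref{rows}) and Lemma~\ref{hess}, the
expression
$$
\bigl[a(a-1)-c(c-1)\beta_2\bigr]q+\bigl[a\beta_1-2c\beta_2\bigr]p
+\bigl[(1-n)\beta_3-a+(c-1)\beta_2\bigr]r
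$$
is invariant. At a point where $T$ vanishes, only $p$ changes, by the arbitrary
amount $\om_i\p_jT^{ij}$. At a point where $\om$ vanishes, only $r$ changes, by
the arbitrary amount $-T^{ij}\p_i\om_j$ given by (\ref{r}). This yields the
other two equations.

Conversely, for $c\neq0,1$ the system (\ref{sys}) has the unique solution
(\ref{cons}), and Theorem~\ref{two} applies. For $c=1$ it forces $a=1$, and for
$c=0$ it forces $a\in\{0,1\}$. In each of these three cases $\beta_2=t$ is free
and determines $\beta_1,\beta_3$ as in Table I. By (\ref{L}), the operator is
then the one in the last column, which is invariant by Lemma~\ref{hess}. \fin

\begin{rmk}{\rm
The table of \cite{bou} consists of the first row of Table I and of the other
two rows at $t=0$. The parameter in those two rows comes from the density
$L^*(1)=\n_i\n_jT^{ij}+r$, which is itself invariant when $c=0$.}
\end{rmk}

\begin{center}
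\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\delta$&$\lambda$&$\mu$&$\beta_1$&$\beta_2$&$\beta_3$&
$Q^2_{\lambda,\mu}(T)$\\ \hline
$\frac{n+3}{n+1}$&$\frac{-1}{n+1}$&$\frac{n+2}{n+1}$&$2t$&$t$&$\frac1{1-n}$&
$(1-t)L+tL^*$\\ \hline
$\frac{n+2}{n+1}$&$0$&$\frac{n+2}{n+1}$&$2$&$t$&$\frac{t}{1-n}$&
$L^*+(t-1)L^*(1)$\\ \hline
$\frac{n+2}{n+1}$&$\frac{-1}{n+1}$&$1$&$0$&$t$&$\frac{1+t}{1-n}$&
$L+tL^*(1)$\\ \hline
\end{tabular}

\medskip
Table I.
\end{center}

\end{document}
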